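\documentclass[letterpaper,12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\hmetr}{h_{\mathrm{metr}}}
\newcommand{\hvol}{h_{\mathrm{vol}}}
\newcommand{\Htop}{\widehat h_{\mathrm{top}}}
\newcommand{\Hmetr}{\widehat h_{\mathrm{metr}}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}

\title[Collars and large entropies]{Collars and large entropies in negative curvature}
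\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, in every dimension at least three, the topological entropy of the geodesic flow can be arbitrarily large among negatively curved metrics of volume one on a fixed closed manifold. It suffices that the manifold contain a closed geodesic with a wide enough tube. This proves a flexibility conjecture of Gong for all negatively curved locally symmetric manifolds whose systole lies outside a compact interval, hence for a finite cover of every such manifold. The conjecture is not settled in full. We also show that the metric entropy is unbounded on a finite cover of any closed hyperbolic $3$-manifold, and that the conjecture is false for orbifolds.
\end{abstract}

\maketitle

\section{Introduction}

Given a closed $n$-manifold $M$, it is a classical problem to find which entropies the geodesic flows of its negatively curved metrics can have. Write $\htop(g)$ for the topological entropy and $\hmetr(g)$ for the entropy of the Liouville measure. The quantities that do not depend on the scale are
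\[
\Htop(g)=\htop(g)\vol_g(M)^{1/n}\quad\text{and}\quad \Hmetr(g)=\hmetr(g)\vol_g(M)^{1/n}.
\]
On surfaces, Katok \cite{Katok} proved that $\Hmetr\leq\sqrt{2\pi|\chi(M)|}\leq\Htop$, and Erchenko and Katok \cite{EK} realized every pair of positive numbers for which both inequalities are strict. For $n\geq3$, Besson, Courtois and Gallot \cite{BCG} proved that a negatively curved locally symmetric metric minimizes $\Htop$. It has been conjectured that there is no other restriction.

\begin{conjecture}[Gong {\cite[Conjecture 1.13]{Gong}}]\label{conj}
Let $g_0$ be a negatively curved locally symmetric metric on a closed manifold $M$. Every $c>\Htop(g_0)$ is equal to $\Htop(g)$ for some negatively curved metric $g$ on $M$.
\end{conjecture}

Barthelm\'e and Erchenko \cite{BE} gave an explanation for large entropy on surfaces. They follow the equidistant curves of a short geodesic, control their growth by the sign of the curvature, and find an annulus of large modulus. Thus entropy is bounded in each conformal class, and it can only blow up in the presence of a wide collar. In the opposite direction, and in any dimension, we show that the width of a collar can be converted into convexity, and that this convexity can be used to shorten the core geodesic.

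\begin{thmintro}[Theorem~\ref{thm:tube}]\label{A}
Let $X$ be the Riemannian universal cover of a closed negatively curved manifold of dimension $n\geq3$. There is $R=R(X)$ with the following property. If a closed manifold $(M,g)$ covered by $X$ has a closed geodesic with an embedded tube of radius $R$, then $\Htop$ takes every value in $[\Htop(g),\infty)$ on negatively curved metrics on $M$.
\end{thmintro}

The space $X$ need not be symmetric, and $R$ does not depend on the length or the holonomy of the geodesic. This uniformity gives our main application.

\begin{thmintro}[Corollary~\ref{cor:systole}]\label{B}
For each negatively curved symmetric space $X$ of dimension at least three, there are $0<\eps<L$ such that Conjecture~\ref{conj} holds for every closed manifold covered by $X$ whose systole is not in $[\eps,L]$. In particular, it holds for a finite cover of every closed manifold covered by $X$. For each $V$, it holds for all but finitely many closed hyperbolic $3$-manifolds of volume at most $V$.
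\end{thmintro}

To our knowledge, the conjecture had not been verified for any manifold of dimension at least three. Theorem~\ref{B} includes quaternionic and Cayley hyperbolic manifolds, whose rigidity properties might have suggested an upper bound.

We next consider the metric entropy. Flaminio \cite{Flaminio} showed that Katok's upper bound fails in dimension three, by finding small deformations of a hyperbolic metric that increase $\Hmetr$. We show that the bound cannot be repaired by any constant.

\begin{thmintro}[Theorem~\ref{thm:metric}]\label{C}
The function $\Hmetr$ is unbounded on the negatively curved metrics of $M$ in each of the following cases:
\begin{enumerate}[label=(\roman*)]
\item $M$ is a closed hyperbolic manifold of dimension $n\geq3$ that contains a closed embedded totally geodesic hypersurface;
\item $M$ is a suitable finite cover of an arbitrary closed hyperbolic $3$-manifold.
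\end{enumerate}
In case (i), Conjecture~\ref{conj} holds for $M$.
\end{thmintro}

We do not prove Conjecture~\ref{conj} for all manifolds: when the systole lies in $[\eps,L]$, there may be no collar to which our arguments apply. Our last result shows that, for lattices with torsion, passing to a finite cover is necessary.

\begin{thmintro}[Theorem~\ref{thm:orbifold}]\label{D}
On the orbifold of a compact hyperbolic Coxeter simplex, the normalized entropy of non-positively curved metrics is bounded above. Hence the orbifold version of Conjecture~\ref{conj} is false in dimensions three and four.
\end{thmintro}

\subsection{Earlier deformations in tubes}

Raising the entropy by shortening a closed geodesic is the method of \cite{EK} on surfaces. Kazaras, Song and Xu \cite{KSX} used it on hyperbolic $3$-manifolds, under a lower bound on the scalar curvature. Their construction does not keep the sectional curvature negative.

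Changing a metric slowly across a wide collar goes back to Gromov and Thurston \cite{GT} and to Farrell and Jones \cite{FJ89,FJ94}. When $X=\mathbb H^3$, our deformation is close to the $2\pi$-theorem (see \cite{BH}). These constructions use explicit formulas for the ambient metric. Chen, Erchenko and Gogolev \cite{CEG} treat general metrics, but they extend outwards from a convex boundary, where unlimited room is available. Here the outer metric is prescribed and the room has to be found inside. Lemma~\ref{lem:collar} finds it, using only curvature bounds.

Continued all the way to the core, the metric of that lemma would have a conical singularity. As in the smoothing lemma of \cite{BE}, we replace the singularity by a smooth negatively curved core. The freedom in choosing this core is what produces the entropy.

\subsection{Organization of the paper}
Section~\ref{sec:collar} contains the curvature computations and the collar lemma. Theorems~\ref{A} and~\ref{B} are proved in Section~\ref{sec:top}, Theorem~\ref{C} in Section~\ref{sec:metric}, and Theorem~\ref{D} in Section~\ref{sec:orbifold}. We close with some questions in Section~\ref{sec:questions}.

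\section{Collar lemma}\label{sec:collar}

All metrics are smooth, and paths of metrics are continuous in the $C^\infty$ topology. In this section $N$ is a closed manifold of dimension $n-1\geq2$, and $(h_r)$ is a smooth family of metrics on $N$, indexed by an interval.

\begin{definition}
The \emph{shape operator} $S$ of the family is defined by $\partial_rh_r=2h_r(S\,\cdot\,,\cdot)$. The family is \emph{expanding} if $S$ is positive definite. An inequality such as $S\geq\sigma$ refers to the eigenvalues of $S$.
\end{definition}

Let $Y,Z$ be orthonormal for $h_r=\langle\cdot,\cdot\rangle$. Let $\nabla$ be the connection of $h_r$, and let $K_r$ be its sectional curvature on the plane spanned by $Y$ and $Z$. We set
\begin{gather*}
P=-\langle(\partial_rS+S^2)Y,Y\rangle,\qquad Q=\langle(\nabla_YS)Z-(\nabla_ZS)Y,Y\rangle,\\
D=\langle SY,Y\rangle\langle SZ,Z\rangle-\langle SY,Z\rangle^2 .
\end{gather*}
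Note that $S\geq\sigma>0$ implies $D\geq\sigma^2$.

For a positive function $a(r)$, consider the metric $G=a^2dr^2+h_r$. Its level hypersurfaces have unit normal $\nu=a^{-1}\partial_r$ and shape operator $S/a$. Every tangent plane has an orthonormal basis $(x\nu+yZ,\,Y)$ with $Y,Z$ as above and $x^2+y^2=1$. By the Riccati, Codazzi and Gauss equations, the sectional curvature of this plane is
\begin{equation}\label{eq:curv}
K_G=\frac{x^2}{a^2}\Big(P+\frac{a'}{a}\langle SY,Y\rangle\Big)+\frac{2xy}{a}\,Q+y^2\Big(K_r-\frac{D}{a^2}\Big).
\end{equation}
For $a=1$, the right hand side is the quadratic form
\[
q(x,y)=x^2P+2xyQ+y^2(K_r-D).
\]
So, if $dr^2+h_r$ has curvature at most $-\kappa$, then $q(x,y)\leq-\kappa(x^2+y^2)$ for all real $x,y$.

Our first lemma says that negative curvature can be kept, or created, by making $a$ decrease.

\begin{lemma}\label{lem:convex}
The metric $G=a^2dr^2+h_r$ is negatively curved in each of the following cases.
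\begin{enumerate}[label=(\roman*)]
\item The family is expanding, $dr^2+h_r$ is negatively curved, $a\leq1$ and $a'\leq0$.
\item For some $\sigma,B>0$, we have $S\geq\sigma$ and $|P|,|Q|,|K_r|\leq B$, and
\begin{equation}\label{eq:a}
-\frac{a'}{a}\geq\frac{B+2}{\sigma},\qquad a^2\leq\frac{\sigma^2}{B^2+B+1}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Equation \eqref{eq:curv} can be written as
\[
K_G=q\Big(\frac xa,y\Big)+\frac{x^2a'}{a^3}\langle SY,Y\rangle-y^2\Big(\frac1{a^2}-1\Big)D .
\]
In case (i), the first term is negative and the other two are non-positive. In case (ii), we insert $2|xy|B/a\leq x^2/a^2+B^2y^2$ into \eqref{eq:curv} and get
\[
K_G\leq\frac{x^2}{a^2}\big(B-(B+2)+1\big)+y^2\Big(B^2+B-\frac{\sigma^2}{a^2}\Big)\leq-\frac{x^2}{a^2}-y^2<0.\qedhere
\]
\end{proof}

Using Lemma~\ref{lem:convex} has a cost. It leaves us with a metric $\mu^{-2}dr^2+h_r$, where $\mu$ is large, in place of $dr^2+h_r$. After rescaling, this is $dr^2+\mu^2h_r$. The next lemma removes the factor $\mu$ across a wide collar. It requires no bound on the intrinsic geometry of the level hypersurfaces.

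\begin{lemma}[Collar lemma]\label{lem:collar}
For all $b,\Lambda\geq1$, there are $w\geq3$ and a smooth function $\psi\colon[0,w]\to[0,1]$, equal to $1$ on $[0,1]$ and to $0$ near $w$, such that the following holds. Suppose that a metric $dr^2+g_r$ on $[0,w]\times N$ has curvature at most $-1$, and that the shape operator of $(g_r)$ satisfies $1/2\leq S\leq2b$. Then
\[
dr^2+\mu^{2\psi(r)}g_r
\]
is negatively curved for every $\mu\in[1,\Lambda]$.
\end{lemma}

\begin{proof}
Fix a smooth $\psi_0\colon[0,1]\to[0,1]$ equal to $1$ on $[0,1/3]$ and to $0$ on $[2/3,1]$, and let $\psi(r)=\psi_0(r/w)$. Put $\lambda=\mu^{\psi}\geq1$ and $\delta=\lambda'/\lambda=\psi'\log\mu$.

Let $Y,Z$ be $g_r$-orthonormal, and let $P,Q,K_r,D,q$ refer to $(g_r)$. The metric $\lambda^2g_r$ has the same connection as $g_r$, and the family $(\lambda^2g_r)$ has shape operator $S+\delta\,\mathrm{Id}$. For this family and the orthonormal pair $Y/\lambda,Z/\lambda$, the quantities $P,Q,K_r,D$ become, respectively,
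\[
P-\delta'-2\delta\langle SY,Y\rangle-\delta^2,\qquad\frac Q\lambda,\qquad\frac{K_r}{\lambda^2},\qquad D+\delta\big(\langle SY,Y\rangle+\langle SZ,Z\rangle\big)+\delta^2 .
\]
By \eqref{eq:curv} with $a=1$, the curvature of $dr^2+\lambda^2g_r$ is therefore at most
\[
q\Big(x,\frac y\lambda\Big)-y^2\Big(1-\frac1{\lambda^2}\Big)D+|\delta'|+4b|\delta| .
\]
We have $q(x,y/\lambda)\leq-x^2-y^2/\lambda^2$ and $D\geq1/4$, so the first two terms add up to at most $-1/4$. The last two are bounded by a constant multiple of $b(\log\Lambda)/w$, which is less than $1/4$ for $w$ large.
\end{proof}

\section{Flexibility of the topological entropy}\label{sec:top}

Let $X$ be the universal cover of a closed negatively curved manifold of dimension $n\geq3$. We rescale it so that its curvature lies in $[-b^2,-1]$. Let $(M,g)$ be a closed manifold covered by $X$.

\begin{definition}
A closed geodesic $\gamma$ in $M$ \emph{has a tube of radius $R$} if the normal exponential map embeds the closed disk bundle of radius $R$. For $\rho\leq R$, we write $U_\rho$ for the image of the closed disk bundle of radius $\rho$.
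\end{definition}

\begin{theorem}\label{thm:tube}
There is $R=R(X)$ such that, if $\gamma$ has a tube of radius $R$, then there is a path $(g^s)_{0\leq s<1}$ of negatively curved metrics on $M$ with
\[
g^0=g,\qquad g^s=g\ \text{ outside } U_R,\qquad\lim_{s\to1}\Htop(g^s)=\infty .
\]
In particular, $\Htop$ takes every value in $[\Htop(g),\infty)$ along this path.
\end{theorem}

\begin{corollary}\label{cor:systole}
There are $0<\eps<L$, depending only on $X$, such that the conclusion of Theorem~\ref{thm:tube} holds for a shortest closed geodesic of $M$ whenever the systole is not in $[\eps,L]$. If $\pi_1(M)$ is residually finite, then the conclusion holds on a finite cover of $M$ and on all further finite covers.
\end{corollary}

Theorem~\ref{B} follows from this corollary and two classical facts. Fundamental groups of closed locally symmetric manifolds are residually finite, by Malcev's theorem. Moreover, only finitely many closed hyperbolic $3$-manifolds have volume at most $V$ and systole at least $\eps$ (see \cite[Chapter E]{BP}).

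We now fix some notation in the tube. Let $r$ be the distance to $\gamma$, and let $N$ be the unit normal bundle of $\gamma$. Away from $\gamma$ we have $g=dr^2+g_r$, with $g_r$ a metric on $N$. By Riccati comparison, the shape operator of $(g_r)$ satisfies
\begin{equation}\label{eq:riccati}
\tanh r\leq S\leq b\coth(br).
\end{equation}
In particular, $1/2\leq S\leq2b$ for $r\geq1$.

A parallel orthonormal frame along $\gamma$ gives local Fermi coordinates $(t,z)\in\mathbb R\times\mathbb R^{n-1}$, with $r=|z|$. It also identifies $N$ locally with $\mathbb R\times S^{n-2}$. Since the holonomy is orthogonal, $dt^2$ and the round metric $\theta$ of $S^{n-2}$ are globally defined tensors on $N$. Since $X$ covers a closed manifold, the coefficients of $g$ and $g^{-1}$ in Fermi coordinates satisfy $C^k$ bounds on $\{r\leq\rho\}$ that depend only on $X$, $k$ and $\rho$.

The following lemma shrinks $\gamma$ inside a thin tube, without regard to boundary values.

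\begin{lemma}\label{lem:core}
There are $\rho=\rho(X)\in(0,1/2)$ and a path of negatively curved metrics
\[
c_s^2\,(dr^2+k_{s,r}),\qquad 0\leq s<3,
\]
on $U_\rho$, where the $c_s\in[1/2,1]$ are constants, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item $c_0=1$ and $k_{0,r}=g_r$.
\item $c_s^2k_{s,r}\leq g_r$ and $\partial_rk_{s,r}\geq2(\tanh r)\,k_{s,r}$ for $0<r\leq\rho$.
\item On $\{\rho/2\leq r\leq\rho\}$, the coefficients of $dr^2+k_{s,r}$ and of its inverse satisfy $C^2$ bounds that depend only on $X$.
\item For $2\leq s<3$, we have $c_s=1/2$ and $k_{s,r}\leq k_{2,r}$, and the length of $\gamma$ tends to $0$ as $s\to3$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $0\leq\tau<1$, let
\[
m_{\tau,r}=(\cosh r-\tau)^2dt^2+(\sinh r)^2\,\theta .
\]
The metric $dr^2+m_{\tau,r}$ extends smoothly over $\gamma$, and it is hyperbolic for $\tau=0$. It is a doubly warped product, so its curvature operator is diagonal in an adapted orthonormal frame. The frame planes that contain $\partial_t$ have curvature $-\cosh r/(\cosh r-\tau)$, and the others have curvature $-1$. Thus all its sectional curvatures are at most $-1$. We define
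\[
(c_s,\,k_{s,r})=
\begin{cases}
(1-s/2,\ g_r)&\text{if }0\leq s\leq1,\\
(1/2,\ (2-s)g_r+(s-1)m_{0,r})&\text{if }1\leq s\leq2,\\
(1/2,\ m_{s-2,r})&\text{if }2\leq s<3.
\end{cases}
\]

Negativity of the curvature remains to be checked for $1\leq s\leq2$. In Fermi coordinates, both $g$ and $dr^2+m_{0,r}$ agree with the Euclidean metric to first order along $\gamma$. At such points the curvature tensor is linear in the second derivatives of the metric. Hence every convex combination of the two metrics has curvature at most $-1$ along $\gamma$. By the uniform $C^3$ bounds, it has curvature at most $-1/2$ on $U_\rho$, for some $\rho=\rho(X)$.

Decreasing $\rho$, we may also assume that $m_{0,r}\leq4g_r$ for $r\leq\rho$. Since $m_{\tau,r}\leq m_{0,r}$, this gives the first inequality in (ii). The second holds for $g_r$ by \eqref{eq:riccati}, for $m_{\tau,r}$ by direct computation, and therefore for their convex combinations. Property (iii) holds because $\cosh r-\tau\geq\cosh(\rho/2)-1$ for $r\geq\rho/2$. Finally, for $s\geq2$ the length of $\gamma$ is $(3-s)/2$ times its $g$-length, which gives (iv).
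\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tube}]
We attach the metrics of Lemma~\ref{lem:core} to $g$ by means of Lemma~\ref{lem:convex}, and then remove the resulting scale factor by the collar lemma.

\smallskip
\emph{Step 1: metrics on $U_2$.}
Fix a smooth non-decreasing function $\chi\colon[0,2]\to[0,1]$ that vanishes near $[0,\rho/2]$ and equals $1$ near $[\rho,2]$. Let
\[
h_{s,r}=(1-\chi)\,c_s^2k_{s,r}+\chi\,g_r ,
\]
with the first term understood as zero for $r\geq\rho$. By Lemma~\ref{lem:core}(ii) and \eqref{eq:riccati},
\[
\partial_rh_{s,r}=(1-\chi)c_s^2\,\partial_rk_{s,r}+\chi\,\partial_rg_r+\chi'\,(g_r-c_s^2k_{s,r})\geq2(\tanh r)\,h_{s,r}.
\]
So, for $r\in[\rho/2,\rho]$, the shape operator of this family is at least $\sigma=\tanh(\rho/2)$. By Lemma~\ref{lem:core}(iii), its quantities $|P|,|Q|,|K_r|$ are bounded on the same interval by some $B=B(X)$, for all $s$.

Choose a smooth non-increasing function $a_0\colon[0,2]\to(0,1]$ that equals $1$ near $0$, is constant on $[1,2]$, and satisfies \eqref{eq:a} on $[\rho/2,\rho]$. For instance, on that interval one can take a small multiple of $e^{-(B+2)r/\sigma}$. This choice depends only on $X$. Define
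\[
G_s=(c_sa_0)^2dr^2+h_{s,r}.
\]
Near $\gamma$ this is the metric of Lemma~\ref{lem:core}, so $G_s$ is smooth on $U_2$. It is negatively curved, for the following reasons.
\begin{itemize}
\item For $r\leq\rho/2$, we have $G_s=c_s^2(a_0^2dr^2+k_{s,r})$, and Lemma~\ref{lem:convex}(i) applies.
\item For $\rho/2\leq r\leq\rho$, the function $c_sa_0$ satisfies \eqref{eq:a}, and Lemma~\ref{lem:convex}(ii) applies.
\item For $\rho\leq r\leq2$, we have $h_{s,r}=g_r$, and Lemma~\ref{lem:convex}(i) applies.
\end{itemize}

\emph{Step 2: metrics on $M$.}
Let $\mu_s=1/(c_sa_0(2))$ and $\Lambda=2/a_0(2)$, so that $1\leq\mu_s\leq\Lambda$. Take $w$ and $\psi$ from Lemma~\ref{lem:collar}, and put $R=1+w$. This number depends only on $X$. Define
\begin{equation}\label{eq:global}
\widehat g_s=
\begin{cases}
\mu_s^2\,G_s&\text{on }U_2,\\
dr^2+\mu_s^{2\psi(r-1)}g_r&\text{for }1\leq r\leq R,\\
g&\text{outside }U_R.
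\end{cases}
\end{equation}
The first two expressions both equal $dr^2+\mu_s^2g_r$ for $1\leq r\leq2$, and the second equals $g$ near $r=R$. By Step 1, \eqref{eq:riccati} and Lemma~\ref{lem:collar}, $(\widehat g_s)_{0\leq s<3}$ is a path of negatively curved metrics on $M$.

We have $G_0=a_0^2dr^2+g_r$. To join $g$ to $\widehat g_0$, replace $G_s$ and $\mu_s$ in \eqref{eq:global} by $a_0^{2u}dr^2+g_r$ and $a_0(2)^{-u}$, for $0\leq u\leq1$. These metrics are negatively curved by Lemmas~\ref{lem:convex}(i) and~\ref{lem:collar}. Concatenating the two paths and reparametrizing, we obtain the path $(g^s)$.

\smallskip
\emph{Step 3: the entropy.}
By Manning's theorem \cite{Manning}, in non-positive curvature $\htop$ equals the volume entropy $\hvol$. This is the exponential growth rate of balls in the universal cover. It is also the growth rate of the number of classes in $\pi_1(M,p)$ represented by loops of bounded length. It is continuous under uniform convergence of metrics, so $\Htop$ is continuous along our path.

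Take $p$ on $\gamma$, and let $\alpha\in\pi_1(M,p)$ be the class of $\gamma$. The group $\pi_1(M,p)$ is non-elementary and hyperbolic. By the ping-pong lemma, there are $m\geq1$ and $\beta\in\pi_1(M,p)$ such that $\alpha^m$ and $\beta$ freely generate a free group. Fix a loop representing $\beta$, and let $E$ be its $\widehat g_2$-length.

For $2\leq s<3$, the number $\mu_s$ is constant and $\widehat g_s\leq\widehat g_2$, by Lemma~\ref{lem:core}(iv). So this loop has $\widehat g_s$-length at most $E$. The $\widehat g_s$-length $\ell_s$ of $\gamma$ tends to $0$ as $s\to3$. For $s$ close to $3$, let $J=\lfloor1/\ell_s\rfloor$. The $J^j$ elements
\[
\alpha^{mi_1}\beta\,\alpha^{mi_2}\beta\cdots\alpha^{mi_j}\beta,\qquad1\leq i_1,\dots,i_j\leq J,
\]
are distinct, and each is represented by a loop of $\widehat g_s$-length at most $j(m+E)$. Hence
\[
\htop(\widehat g_s)\geq\frac{\log\lfloor1/\ell_s\rfloor}{m+E}\longrightarrow\infty\quad\text{as }s\to3 .
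\]
Since $\vol_{\widehat g_s}(M)\geq\vol_g(M\setminus U_R)>0$, we conclude that $\Htop(\widehat g_s)\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:systole}]
Let $\gamma$ be a shortest closed geodesic, of length $\ell$. Let $\widetilde\gamma\subset X$ be a lift, and let $\alpha$ generate its stabilizer in the deck group. Then $\gamma$ has a tube of radius $R$ as soon as every other lift $\widetilde\gamma'$ is at distance more than $2R$ from $\widetilde\gamma$.

Take $p\in\widetilde\gamma$ and $p'\in\widetilde\gamma'$. There is a non-trivial deck transformation $\beta$ with $\beta\widetilde\gamma=\widetilde\gamma'$ and $d(\beta p,p')\leq\ell/2$. Thus
\[
\ell\leq d(p,\beta p)\leq d(p,p')+\ell/2 ,
\]
and the two lifts are at distance at least $\ell/2$. So we can take $L=4R$.

For short geodesics we use the Margulis lemma (see \cite{BGS}). It gives $\eps_0=\eps_0(X)>0$ such that the deck transformations moving a given point by less than $\eps_0$ lie in one cyclic group. In Fermi coordinates, $\alpha$ acts by $(t,z)\mapsto(t+\ell,Az)$ with $A\in O(n-1)$. Given $\eta>0$, the pigeonhole principle gives $j_0=j_0(n,\eta)$ and $1\leq j\leq j_0$ with $\|A^j-\mathrm{Id}\|\leq\eta$. Then $\alpha^j$ moves each point of the closed $R$-neighborhood of $\widetilde\gamma$ by at most $C(j_0\ell+\eta)$, where $C=C(X)$.

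Choose $\eta$, and then $\eps$, so that this bound is less than $\eps_0$ when $\ell<\eps$. If the closed $R$-neighborhoods of $\widetilde\gamma$ and $\beta\widetilde\gamma$ meet, then $\alpha^j$ and $\beta\alpha^j\beta^{-1}$ lie in one cyclic group. They then have the same axis, so $\beta\widetilde\gamma=\widetilde\gamma$, as required.

Finally, only finitely many conjugacy classes of $\pi_1(M)$ have length at most $L$. If $\pi_1(M)$ is residually finite, some normal subgroup of finite index avoids all the non-trivial ones. The corresponding cover, and every further cover, has systole larger than $L$.
\end{proof}

\section{Large metric entropy}\label{sec:metric}

To make the metric entropy large, we replace the core geodesic by a hypersurface.

\begin{theorem}\label{thm:metric}
The function $\Hmetr$ is unbounded on the negatively curved metrics of
\begin{enumerate}[label=(\roman*)]
\item every closed hyperbolic manifold of dimension $n\geq3$ that contains a closed embedded totally geodesic hypersurface;
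\item some finite cover of every closed hyperbolic $3$-manifold.
\end{enumerate}
The manifolds in (i) satisfy Conjecture~\ref{conj}.
\end{theorem}

\begin{definition}
A \emph{Fuchsian collar} in $(M,g)$ is an open subset on which a constant multiple of $g$ is isometric to
\[
\big((-v,v)\times\Sigma,\ dr^2+(\cosh r)^2g_\Sigma\big),
\]
where $v>0$ and $(\Sigma,g_\Sigma)$ is a closed hyperbolic manifold. We also allow the quotient of this model by a free isometric involution that changes the sign of $r$.
\end{definition}

We need two lemmas. The first stretches a Fuchsian collar, in the manner of grafting.

\begin{lemma}\label{lem:stretch}
Let $(M,g)$ be a closed negatively curved manifold of dimension $n\geq3$ with a Fuchsian collar. There is a path $(g^T)_{T\geq0}$ of negatively curved metrics such that $g^0=g$ and $\Hmetr(g^T)\to\infty$ as $T\to\infty$.
\end{lemma}

\begin{proof}
Rescale $g$ so that the constant multiple is $1$. Let $\varphi\geq0$ be a smooth even function with compact support in $(-v,v)$, non-increasing in $|r|$, with $\varphi(0)=1$. Put $a=1+T\varphi$. Define $g^T=a^2dr^2+(\cosh r)^2g_\Sigma$ on the collar and $g^T=g$ elsewhere. Since $a'\tanh r\leq0$, Equation \eqref{eq:curv} gives, on the collar,
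\begin{equation}\label{eq:graft}
K_{g^T}=\frac{x^2}{a^2}\Big(-1+\frac{a'}{a}\tanh r\Big)-y^2\Big(\frac1{\cosh^2r}+\frac{\tanh^2r}{a^2}\Big)\leq-\frac{x^2}{a^2}-\frac{y^2}{\cosh^2v}.
\end{equation}
So $g^T$ is negatively curved. The volume of the collar increases to infinity with $T$, and the volume of its complement is constant. In particular, the collar carries a proportion of the total volume that is bounded below by some $f>0$.

For a unit vector $\xi$, let $\mathcal R_\xi$ be the positive operator $Y\mapsto-R(Y,\xi)\xi$ on $\xi^\perp$. Osserman and Sarnak \cite{OS} proved that, on any closed negatively curved manifold,
\[
\hmetr\geq\int\tr\big(\mathcal R_\xi^{1/2}\big)\,d\xi ,
\]
where $d\xi$ is the Liouville probability measure. Write a unit vector in the collar as $\xi=x\nu+yZ$. Since $n\geq3$, there is a unit vector $Y$ tangent to $\Sigma$ and orthogonal to $Z$. By \eqref{eq:graft}, $\langle\mathcal R_\xi Y,Y\rangle\geq y^2/\cosh^2v$, so $\tr(\mathcal R_\xi^{1/2})\geq|y|/\cosh v$. The mean of $|y|$ over a unit sphere is a constant $c_n>0$. Therefore
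\[
\hmetr(g^T)\geq\frac{f\,c_n}{\cosh v}\qquad\text{for all }T\geq0 .
\]
Since the volume tends to infinity, so does $\Hmetr(g^T)$.
\end{proof}

A hyperbolic $3$-manifold need not have any closed totally geodesic surface, even an immersed one. The collar lemma lets us create one in a finite cover.

\begin{lemma}\label{lem:virtual}
Every closed hyperbolic $3$-manifold $M$ has a finite cover that carries a negatively curved metric with a Fuchsian collar.
\end{lemma}

\begin{proof}
We may assume that $M$ is orientable. We use the following results.
\begin{itemize}
\item For every $\kappa>1$, the group $\pi_1(M)$ contains a $\kappa$-quasi-Fuchsian subgroup $H$ isomorphic to the fundamental group of a closed orientable surface (Kahn and Markovic \cite{KM}).
\item If $\kappa$ is close enough to $1$, then $\mathbb H^3/H$ contains a closed incompressible minimal surface $\Sigma$ with principal curvatures in $(-1,1)$ (Seppi \cite{Seppi}). Its normal exponential map is then a diffeomorphism $\mathbb R\times\Sigma\to\mathbb H^3/H$ (Uhlenbeck \cite{Uhlenbeck}).
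\item Finitely generated subgroups of $\pi_1(M)$ are separable (Agol \cite{Agol}). Hence each compact subset of $\mathbb H^3/H$ embeds isometrically in a finite cover of $M$ (Scott \cite{Scott}).
\end{itemize}
It is thus enough to produce a Fuchsian collar by changing the metric of $\mathbb H^3/H$ on a compact set, keeping the curvature negative.

Let $r\geq0$ be the distance to $\Sigma$. We treat the two sides of $\Sigma$ simultaneously, and write the hyperbolic metric as $dr^2+g_r$. The principal curvatures of the level surfaces have the form $(\tanh r+\lambda)/(1+\lambda\tanh r)$, where $\lambda$ ranges over a compact subset of $(-1,1)$. So there is $r_0\geq1$ such that $1/2\leq S\leq2$ for $r\geq r_0$.

Fix a hyperbolic metric $g_\Sigma$ on $\Sigma$, and let $k_r=(\cosh r)^2g_\Sigma$. Choose $c\in(0,1]$ such that $c^2k_r\leq g_r$ on $[r_0,r_0+1]$. Let $\chi$ be smooth and non-decreasing, equal to $0$ for $r\leq r_0$ and to $1$ for $r\geq r_0+1$. As in Step 1 of the proof of Theorem~\ref{thm:tube}, the family
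\[
h_r=(1-\chi)c^2k_r+\chi g_r
\]
is expanding for $r>0$. By compactness, it satisfies the hypotheses on $S,P,Q,K_r$ of Lemma~\ref{lem:convex}(ii) on $[r_0,r_0+1]$, for some $\sigma$ and $B$.

Take a smooth non-increasing function $a_0$, with values in $(0,1]$, that equals $1$ near $0$, satisfies \eqref{eq:a} on $[r_0,r_0+1]$, and is constant for $r\geq r_0+2$. Then $G=(ca_0)^2dr^2+h_r$ is smooth and has a Fuchsian collar around $\Sigma$. It is negatively curved by Lemma~\ref{lem:convex}: part (ii) applies on $[r_0,r_0+1]$, and part (i) applies elsewhere.

With $\mu=1/(ca_0(r_0+2))$, we have $\mu^2G=dr^2+\mu^2g_r$ for $r\geq r_0+2$. Lemma~\ref{lem:collar}, applied with $b=1$ and $\Lambda=\mu$ on $[r_0+2,r_0+2+w]$, joins this metric to $dr^2+g_r$ through negative curvature.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:metric}]
In case (i), a small tubular neighborhood of the hypersurface is a Fuchsian collar. In case (ii), Lemma~\ref{lem:virtual} provides one. In both cases, Lemma~\ref{lem:stretch} shows that $\Hmetr$ is unbounded.

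In case (i), the path $(g^T)$ starts at the hyperbolic metric. Along it, $\Htop$ is continuous, and $\Htop\geq\Hmetr$ by the variational principle. So $\Htop$ takes every value above its initial one.
\end{proof}

\section{A bound for simplex orbifolds}\label{sec:orbifold}

Let $\Delta\subset\mathbb H^n$ be a compact Coxeter simplex, and let $W$ be the group generated by the reflections in its facets. Such simplices exist for $n=2,3,4$. A metric on the orbifold $\mathbb H^n/W$ is a smooth $W$-invariant metric $g$ on $\mathbb H^n$. Its volume is $\vol_g(\Delta)$. In non-positive curvature, its volume entropy $\hvol(g)$ is the topological entropy of any finite manifold cover.

\begin{theorem}\label{thm:orbifold}
There is $C=C(W)$ such that every non-positively curved $W$-invariant metric $g$ on $\mathbb H^n$ satisfies
\[
\hvol(g)\vol_g(\Delta)^{1/n}\leq C .
\]
\end{theorem}

For $n=2$, the orbifold has only one conformal class up to diffeomorphism, and the theorem is a case of the bound in \cite{BE}. In general, the finite vertex groups take over the role of the conformal class.

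\begin{proof}
All distances refer to $g$, which makes $\mathbb H^n$ a Hadamard manifold. Let $s_0,\dots,s_n$ be the generating reflections. Let $H_i$ be the mirror of $s_i$, and let $p_i$ be the vertex of $\Delta$ opposite to $H_i$. Let $W_i$ be the finite group generated by the $s_j$ with $j\neq i$; it fixes $p_i$. Write $d_\Delta$ for the diameter of $\Delta$.

The mirrors are fixed sets of isometries, so they are convex and totally geodesic. Hence $\Delta$ and its faces are convex. Each $k$-dimensional face $F$ is the geodesic cone from one of its vertices over the opposite face $F'$. Indeed, a geodesic issued from this vertex cannot cross transversally a mirror containing the vertex, so it leaves $F$ through $F'$. In particular, $\Delta$ is the convex hull of its vertices.

Norms of Jacobi fields are convex. So the cone map $[0,1]\times F'\to F$ has Jacobian at most $d_\Delta t^{k-1}$ at time $t$, and $\vol_k(F)\leq(d_\Delta/k)\vol_{k-1}(F')$. By induction,
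\begin{equation}\label{eq:volume}
\vol_g(\Delta)\leq d_\Delta^{\,n}.
\end{equation}

The representation of $W_i$ on the tangent space at $p_i$ has no non-zero fixed vector. Its orthogonal equivalence class does not depend on $g$. So there is $c=c(W)>0$ such that $\max_{j\neq i}|s_j\xi-\xi|\geq c|\xi|$ for every $i$ and every tangent vector $\xi$ at $p_i$. The map $\exp_{p_i}^{-1}$ is $W_i$-equivariant and $1$-Lipschitz. Therefore, for $x\in\Delta$,
\[
2\max_j d(x,H_j)\geq\max_jd(x,s_jx)\geq c\,\max_id(x,p_i)\geq\frac{c\,d_\Delta}2 .
\]
The last inequality holds because a ball that contains all the vertices contains $\Delta$.

Put $\delta=c\,d_\Delta/4$. Given $x\in\Delta$, choose $j$ with $d(x,H_j)\geq\delta$. The folding map $\mathbb H^n\to\Delta$ preserves lengths of paths. So a path from $x$ of length less than $\delta$ meets no translate of the facet $\Delta\cap H_j$. The boundary of $W_j\Delta$ consists of such translates, so the path stays in $W_j\Delta$.

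Let $m$ be the cardinality of $W_0\cup\dots\cup W_n$. By induction on $k$, a ball of radius $k\delta/2$ is covered by at most $m^k$ translates of $\Delta$. Hence
\[
\hvol(g)\leq\frac{2\log m}{\delta}=\frac{8\log m}{c\,d_\Delta}.
\]
Together with \eqref{eq:volume}, this proves the theorem with $C=8(\log m)/c$.
\end{proof}

\section{Further questions}\label{section:questions}\label{sec:questions}

\subsection{Manifolds without a wide tube}
Theorem~\ref{thm:tube} applies to a given locally symmetric manifold only if some closed geodesic has a wide tube. Theorem~\ref{thm:orbifold} shows that a proof of Conjecture~\ref{conj} for the other manifolds would have to use the absence of torsion. It also suggests looking for a counterexample among the smallest manifolds.

\begin{question}
Is $\Htop$ bounded on the negatively curved metrics of the Weeks manifold?
\end{question}

\subsection{The metric entropy}
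The metrics of Theorem~\ref{thm:tube} have bounded volume, and their large topological entropy comes from winding around a single short geodesic. In Theorem~\ref{thm:metric} we needed a hypersurface in order to add volume.

\begin{question}
Is there a closed negatively curved manifold of dimension at least three on which $\Hmetr$ is bounded among all negatively curved metrics?
\end{question}

\end{document}
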